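\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\pf}{\medskip\par\noindent{\bf Proof:}\ \ }
\newcommand{\pfof}[1]{\bigskip\par\noindent{\bf Proof of #1:}\ \ }
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cV}{{\cal V}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{On Estimating the Coding Invariants of Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two stationary processes are recodings of one another if each is obtained
from the other by a sliding block code. Recoding does not affect such
features as being Markov of some order, being finitarily Markovian, the
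type of decay of the mixing coefficients, or the R\'enyi entropy rates. We
determine which features of this kind can be consistently estimated from
one sample path. For aperiodic ergodic processes on a fixed finite alphabet
they are exactly the continuous functions of the entropy, with an arbitrary
value allowed at the uniform independent process. Ornstein and Weiss
obtained a reduction to entropy under the much stronger hypothesis of
invariance under all measure theoretic isomorphisms. If the codes may not
look ahead the answer changes. The distribution of the unlabelled tree of
conditional probabilities can then be estimated, and every estimable
invariant is a function of it. This classification persists inside the class
of finitarily Markovian processes, where the memory length is known to be
estimable. So does the reduction to entropy, for processes whose memory
length has finite mean.
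\end{abstract}

\section{Introduction}

A stationary ergodic process is determined by almost any one of its sample
paths, but only some of its features can be learned from longer and longer
finite segments of that path. The memory of the process shows both sides of
this. Morvai and Weiss \cite{MW07} gave a universal estimator for the length
of the part of the past which matters for predicting the next output,
whenever this length is finite. Yet no test decides whether it is almost
surely finite \cite{MWc}, or whether it is bounded \cite{Ba}. The quantity
that can be estimated depends on how the data happen to be written down.
The two properties that cannot be tested do not. Our aim is to show that
this is an instance of a general law, by finding all the features of a
process that can be estimated and that survive a lossless change of notation.

We begin with the notation. Unless we say otherwise, a process
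$X=\{X_n\}_{n=-\infty}^{\infty}$ is stationary, ergodic and aperiodic, and
its alphabet is a finite subset of a fixed countable set. We identify it
with its law. Write $X_m^n=(X_m,\dots,X_n)$, and let $h(X)$ be the entropy
rate, in natural logarithms. Let $\cM(A)$ be the compact space of all
stationary laws on the alphabet $A$, with the weak topology. The aperiodic
ergodic laws form a $G_\delta$ subset $\cE(A)$, and $\cE$ is the union of
the $\cE(A)$. Entropy is affine and upper semicontinuous on $\cM(A)$. These
facts, Rokhlin's lemma and the Shannon--McMillan--Breiman theorem will be
used freely (cf.\ Shields \cite{Sh}).

\begin{definition}
$Y$ is a recoding of $X$ if there are $r,f,g$ such that almost surely
$$
Y_n=f(X_{n-r}^{n+r}),\qquad X_n=g(Y_{n-r}^{n+r})\qquad\mbox{for all } n.
$$
The recoding is causal if $f$ and $g$ use only the coordinates
$n-r,\dots,n$. A function $J$ on a class $\cC$ of processes is an invariant
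(a causal invariant) if $J(X)=J(Y)$ whenever $X,Y\in\cC$ and $Y$ is a
recoding (a causal recoding) of $X$.
\end{definition}

\begin{definition}
A function $J$ from $\cC$ to a metric space $(\Delta,d)$ is observable on
$\cC$ if there are functions $s_n$ such that $s_n(X_1^n)\to J(X)$ in
probability for every $X\in\cC$. A property is testable if its indicator is
observable.
\end{definition}

\begin{definition}
A word $w$ of positive probability is a memory word if the conditional law
of $X_1$ given $X_{-\infty}^0$ is almost surely constant on the set of
pasts ending with $w$. The memory length $K$ is the length of the shortest
suffix of $X_{-\infty}^0$ that is a memory word. The process is finitarily
Markovian if $K<\infty$ almost surely, and $\cF$ is the class of all such
processes in $\cE$.
\end{definition}

This is equivalent to the definition in \cite{MW07}. A word of positive
probability on which the conditional law of the whole future $X_1^\infty$ is
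almost surely constant will be called a regeneration word. Renewal processes
have one, and any process that has one is finitarily Markovian.

\begin{definition}
Let $\Pi_N(X)$ be the conditional law of $X_1^N$ given $X_{-\infty}^0$. The
words of length at most $N$ with positive conditional probability form a
rooted tree, whose vertices are weighted by these probabilities. Erase the
letters and keep the weighted tree up to isomorphism. The result is the
prediction tree of depth $N$. Its distribution is denoted by $\Lambda_N(X)$,
and $\Lambda(X)=(\Lambda_1(X),\Lambda_2(X),\dots)$ is the tree law of $X$.
\end{definition}

\begin{example}\label{ex}
{\rm The independent processes with distributions
$(\frac14,\frac14,\frac14,\frac14)$ and
$(\frac12,\frac18,\frac18,\frac18,\frac18)$ have equal entropies and
different tree laws.

Next let $X$ be fair coin tossing, let $Z$ be an independent Sturmian
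process, and put $Y_n=(X_n,Z_n)$. Almost surely a finite part of the past of
$Z$ determines its next letter. Thus $X$ and $Y$ belong to $\cF$, and for
both of them the prediction tree is always the uniform binary tree. For $X$
we have $K=0$, while $Y$ has the memory length of $Z$, whose mean is
infinite. Indeed, if the mean were finite, then by the Borel--Cantelli lemma
some finite word would determine the whole future of $Z$ with positive
probability, contrary to aperiodicity.}
\end{example}

That entropy is observable on $\cE$ goes back to Bailey \cite{Ba}; see also
\cite{OW90}. Ornstein and Weiss \cite{OW07} proved the converse which is the
closest predecessor of this paper: an observable function on $\cE$ that is
invariant under \emph{all measure theoretic isomorphisms} is a continuous
function of entropy. Gutman and Hochman \cite{GH} extended this to many
smaller classes closed under isomorphism. These theorems do not apply to
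memory, Markov order, mixing rates or R\'enyi entropies, since an isomorphism
can change all of them. Such questions have been treated one at a time, as
in \cite{Ba,MWc}, or through topological criteria that have to be verified
for the hypotheses at hand (Dembo and Peres \cite{DP}, Nobel \cite{No},
Ryabko \cite{Ry}).

In \S 2 we show that invariance under recodings already forces the reduction
to entropy, even when only one alphabet, say the binary one, is used. In
particular the only nontrivial invariant property that can be tested is that
of being uniform and independent. In \S 3 a different argument shows that on
any class closed under isomorphism an observable invariant is automatically
an isomorphism invariant.

The next two sections concern causal recodings, for which entropy is far
from being the only observable invariant. In \S 4 we estimate the tree law,
and in \S 5 we prove that every observable causal invariant is a function of
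it. Thus the conditional probabilities, whose universal estimation goes back
to Bailey \cite{Ba} and Ornstein \cite{Or78}, contain everything of this kind
that can be learned. Weighted trees are the classical invariants of finite
filtrations (see Vershik \cite{Ve}), and tree automorphisms are the main
tool of Hoffman and Rudolph \cite{HR}. What is new here is that they exhaust
the observable causal invariants.

In \S 6 we return to the finitarily Markovian processes. This class is not
closed under isomorphism, and an estimator which has to converge only on
$\cF$ can use the test for memory words of \cite{MW07}. Approximate copying
of one process by another is therefore not enough, and we have to preserve
memory words exactly. We obtain the causal classification on all of $\cF$.
We obtain the reduction to entropy for those members of $\cF$ that have
finite expected memory length, a regeneration word, or zero entropy.

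\section{Observable Invariants for Ergodic Processes on a Fixed Alphabet}

Let $A=\{0,1,\dots,a-1\}$ with $a\ge2$, and let $\lambda$ be the uniform
independent process on $A$. It is the only law of entropy $\log a$.

\begin{theorem}\label{thmentropy}
An invariant $J:\cE(A)\to\Delta$ is observable if and only if
$J(X)=\varphi(h(X))$ for a function $\varphi:[0,\log a]\to\Delta$ which is
continuous on $[0,\log a)$.
\end{theorem}

A continuous function on an interval cannot take exactly two values, and so
we get a statistical counterpart of Rice's theorem.

\begin{corollary}\label{corrice}
The only invariant subsets of $\cE(A)$ that are testable are the empty set,
$\{\lambda\}$, and their complements.
\end{corollary}

The corollary applies to the Markov chains of finite order, the hidden
Markov chains, the finitarily Markovian processes (see Lemma~\ref{lemfm}),
the finitely dependent processes, the processes whose $\beta$-mixing
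coefficients decay exponentially or at a given polynomial rate, and the
finitary factors of independent processes. Letting $A$ grow in
Theorem~\ref{thmentropy} recovers the theorem of \cite{OW07}.

Call a word $(k,\eps)$-typical for a law $\sigma$ if the empirical
distribution of its subwords of length $k$ is within $\eps$, in $\ell^1$,
of the $k$-block distribution of $\sigma$. All our approximations rest on
the following consequence of the ergodic theorem. If disjoint
$(k,\eps)$-typical words of length at least $k/\eps$ cover all but a fraction
$\delta$ of almost every realization of $Y$, then the $k$-block
distributions of $Y$ and $\sigma$ differ by $O(\eps+\delta)$, with an
absolute constant.

We need two lemmas. The second uses the marker method of Hedlund \cite{He}
(see also \cite{BLR}).

\begin{lemma}\label{lemmarker}
Let $X\in\cE$, $M\ge1$ and $\eps>0$. There is a random set of integers $F$
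whose elements are at least $M$ apart, such that $P(0\in F)>(1-\eps)/M$ and
such that, for some $r$, membership of $n$ in $F$ is a fixed function of
$X_{n-r}^n$.
\end{lemma}
\pf Take the base of a Rokhlin tower of height $M$ that covers more than
$1-\eps/2$ of the space. Approximate it by an event depending on finitely
many coordinates, with error $\delta$. From the times at which this event
occurs, delete those preceded by another such time at distance less than
$M$. This costs density $O(M\delta)$, which is negligible for small
$\delta$. Finally translate the set to the right until it depends only on
the past. This proves Lemma~\ref{lemmarker}.

\begin{lemma}\label{lemdense}
Let $\mu\in\cE(A)$ with $h(\mu)<\log a$. Every $\sigma\in\cM(A)$ with
$h(\sigma)\ge h(\mu)$ is a limit of recodings of $\mu$ with alphabet $A$.
\end{lemma}
\pf Put $h=h(\mu)$. For $t>0$ the law $(1-t)\sigma+t\lambda$ has full
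support and entropy greater than $h$. Its Markov approximations are ergodic,
converge to it, and have at least its entropy. We may therefore assume that
$\sigma$ is ergodic and that $h(\sigma)>h+4\gamma$ for some $\gamma>0$. Fix
$k$ and $\eps$, and let $X$ have law $\mu$.

Let $S_n=\{v\in A^n:\mu(v)\ge ce^{-n(h+\gamma)}\}$. Apply the
Shannon--McMillan--Breiman theorem in both directions of time. If $c>0$ is
small, then with probability greater than $1-\eps$ we have
$X_0^{j-1}\in S_j$ and $X_{-i}^{-1}\in S_i$ for all $i,j\ge0$. On this event
every block of $X$ that contains the origin belongs to one of the sets of
concatenations
$$
{\cal A}_n=\bigcup_{i=0}^n S_iS_{n-i}.
$$
Choose $n_0\ge 2k/\eps$ so that for all $n\ge n_0$ we have
$|{\cal A}_n|\le e^{n(h+2\gamma)}$, and at least $e^{n(h+3\gamma)}$ words of
length $n$ are $(k,\eps)$-typical for $\sigma$.

Next let $\ell$ be large. In each of these typical words replace every
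$\ell$-th letter by $1$. This operation is at most $a^{n/\ell}$ to one. For
large $\ell$ it yields, for every $n\ge n_0$, a set ${\cal B}_n$ of at least
$e^{n(h+2\gamma)}$ words that are $(k,2\eps)$-typical and do not contain
$0^\ell$. We also require that $2^{2-\ell}(2\ell+n_0)<\eps$.

Among the words $0^\ell1u1$ with $u\in\{0,1\}^{\ell-2}$ choose one, $m$,
with $\mu(m)\le2^{2-\ell}$. No proper prefix of $m$ is a suffix of $m$, so
two occurrences of $m$ never overlap. We now select disjoint intervals of
length $2\ell$, called sites, on all of which $X$ reads the same word $m_0$.
If $\mu(m)>0$, the sites are the occurrences of $m_0=m$. If $\mu(m)=0$, take
$F$ from Lemma~\ref{lemmarker} with $M=2^\ell$, and keep those intervals
beginning at a point of $F$ on which $X$ reads $m_0$, where $m_0$ is chosen
so that this happens with positive probability. In both cases the sites are
determined through a finite window and have a density in $(0,2^{2-\ell}]$.
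The words between consecutive sites, called fillers, do not contain $m$.

The origin lies in a site, or in a filler shorter than $n_0$, with
probability less than $\eps$. Choose $n_1$ so that it lies in a filler
longer than $n_1$ with probability less than $\eps$. For $n_0\le n\le n_1$
we have $|{\cal A}_n|\le|{\cal B}_n|$. Hence there is a permutation of the
words of length $n$ not containing $m$ which sends those that belong to
${\cal A}_n$ into ${\cal B}_n$. Define $Y$ by writing $m$ on every site and
applying these permutations to the fillers with lengths in $[n_0,n_1]$.

The occurrences of $m$ in $Y$ are exactly the sites. So $X$ is recovered from
$Y$ by locating them, undoing the permutations and restoring $m_0$. Both
maps use a bounded window, and $Y$ is a recoding of $X$. With probability at
least $1-3\eps$ the origin lies in a filler that has been replaced by a word
of some ${\cal B}_n$. Thus the $k$-block distributions of $Y$ and $\sigma$
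differ by $O(\eps)$. This proves Lemma~\ref{lemdense}.

\pfof{Theorem~\ref{thmentropy}}
Suppose that $s_n$ observes the invariant $J$. Fix $h\in[0,\log a)$ and
$\eps>0$. We show that $J$ oscillates by at most $8\eps$ on the processes
whose entropy is sufficiently close to $h$. This gives both the existence
and the continuity of $\varphi$.

The set $E_h=\{\mu\in\cE(A):h(\mu)=h\}$ is a nonempty $G_\delta$ set, hence
a Baire space. It is covered by the closed sets
$$
C_j=\{\sigma\in\cM(A):\ \sigma(d(s_n,s_j)>\eps)\le 1/10
\ \mbox{ for all } n\ge j\}.
$$
So there are $j$, an open $U\subset\cM(A)$ and $\mu_0\in U\cap E_h$ such that
$U\cap E_h\subset C_j$. By Lemma~\ref{lemdense}, every $\sigma\in U$ with
$h(\sigma)\ge h$, ergodic or not, is a limit of members of $U\cap E_h$, and
therefore lies in $C_j$.

Choose $t\in(0,1/2)$ and an open $V\ni\mu_0$ with two properties:
$(1-t)\sigma+t\lambda\in U$ for all $\sigma\in V$, and the $j$-block
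distribution of each $\sigma\in V$ is within $1/10$ of that of $\mu_0$ in
total variation. Let $\sigma\in V\cap\cE(A)$ satisfy
\begin{equation}\label{slack}
(1-t)h(\sigma)+t\log a\ge h .
\end{equation}
Then $(1-t)\sigma+t\lambda\in C_j$, so $\sigma(d(s_n,s_j)>\eps)\le1/5$ for
all $n\ge j$. Letting $n\to\infty$,
$$
\sigma\bigl(d(J(\sigma),s_j)\le2\eps\bigr)\ge4/5 .
$$
The same holds for $\mu_0$. Since the $j$-block distributions are close,
there is a word on which $s_j$ is within $2\eps$ of both $J(\sigma)$ and
$J(\mu_0)$. Hence $d(J(\sigma),J(\mu_0))\le4\eps$.

The set $V$ contains a law of entropy greater than $h$, namely a mixture of
$\mu_0$ and $\lambda$. By Lemma~\ref{lemdense}, every $\mu\in\cE(A)$ with
entropy sufficiently close to $h$ has a recoding $\sigma\in V$, and this
$\sigma$ satisfies (\ref{slack}). As $J(\mu)=J(\sigma)$, the claim follows.

Conversely, let $\varphi$ be as in the statement. Accept $\lambda$ if every
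word $v$ of length at most $\log\log n$ has frequency within $n^{-1/4}$ of
$a^{-|v|}$ in $X_1^n$. This test is consistent under $\lambda$ by
Chebyshev's inequality, and under any other law by the ergodic theorem.
Output $\varphi(\log a)$ if it accepts. Otherwise output
$\varphi(\hat h_n)$, where $\hat h_n\in[0,\log a]$ is a consistent estimator
of entropy. This completes the proof of Theorem~\ref{thmentropy}.

\section{Observable Invariants for Classes Closed under Isomorphism}

In this section the estimator is required to converge only on a subclass,
which may be as small as the processes generating one transformation.

\begin{theorem}\label{thmauto}
Let $\cC\subset\cE$ be closed under measure theoretic isomorphism. Every
observable invariant on $\cC$ takes equal values on isomorphic processes.
\end{theorem}

For example, by Ornstein's theorem \cite{Or70}, every observable invariant
on the processes isomorphic to Bernoulli shifts is a function of entropy.
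Gutman and Hochman \cite{GH} proved that an observable isomorphism invariant
is constant on the processes with discrete spectrum, and on the mixing
processes of zero entropy. By Theorem~\ref{thmauto} the same is true of every
observable invariant in our sense.

The following lemma isolates the diagonal argument of \cite{OW07,GH}. It will
be used again in \S 5 and \S 6.

\begin{lemma}\label{lemdiag}
Let $J$ be observable on $\cC$, let ${\cal K}$ be a complete metric space,
and let $z\mapsto\rho_z$ be a continuous map from ${\cal K}$ to some
$\cM(B)$. Suppose that points $z_1,z_2,\dots$ are chosen successively, with
$\rho_{z_i}\in\cC$, and with $J(\rho_{z_i})$ equal to $\alpha$ for odd $i$
and to $\beta$ for even $i$. Suppose that $z_{i+1}$ can be taken as close to
$z_i$ as we please, and that an open set $U_i\ni z_i$ is specified once $z_i$
is chosen. Then the choices can be made so that the $z_i$ converge to a
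point $z\in\bigcap_i U_i$, and so that $\rho_z\in\cC$ implies $\alpha=\beta$.
\end{lemma}
\pf Given $z_i$, choose $n_i\ge i$ such that
\begin{equation}\label{look}
\rho\bigl(d(s_{n_i},J(\rho_{z_i}))<1/i\bigr)>1/2
\end{equation}
holds for $\rho=\rho_{z_i}$. This is an open condition on $\rho$. Take a
closed ball about $z_i$, of radius less than $1/i$, which lies in $U_i$ and
in the previous ball and on which (\ref{look}) holds. Choose $z_{i+1}$ in
its interior. The limit $z$ lies in all the balls. If $\rho_z\in\cC$, then
$s_{n_i}\to J(\rho_z)$ in $\rho_z$-probability, and (\ref{look}) gives
$J(\rho_{z_i})\to J(\rho_z)$. This proves Lemma~\ref{lemdiag}.

\pfof{Theorem~\ref{thmauto}}
Realize two isomorphic members $X,Y$ of $\cC$ as generators of one measure
preserving system, with values in a cyclic group $A$. Let ${\cal K}$ be the
set of all generators $Z$ of this system with values in $B=A\times A$, with
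the distance $P(Z_0\ne Z_0')$. A process $Z$ generates if and only if, for
each $j$, $X_0$ can be recovered from finitely many $Z_n$ with probability
of error less than $1/j$. So ${\cal K}$ is a $G_\delta$ subset of a complete
metric space, and has a compatible complete metric. All its points have
their laws in $\cC$.

The invertible sliding block maps of the full shift on $B$ form a group,
which acts on ${\cal K}$ by homeomorphisms. The function $J$ equals $J(X)$
on the orbit of $(X,0)$ and $J(Y)$ on the orbit of $(Y,0)$.

Given $\eps>0$, choose a sliding block code $g$ with
$P(g(Y)_0\ne X_0)<\eps$. Then choose a sliding block code $f$ with $f(X)$ so
close to $Y$ that $P(f(X)_0\neq Y_0)<\eps$ and
$P(g(f(X))_0\ne X_0)<2\eps$. The three maps
$$
(x,y)\mapsto(x,y+f(x)),\qquad (x,y)\mapsto(x-g(y),y),\qquad (x,y)\mapsto(y,x)
$$
are invertible whatever $f$ and $g$ may be. (This is Bennett's device for
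reversible computation \cite{Be}.) Applied in turn, they carry $(X,0)$ to
$(f(X),X-g(f(X)))$, which is within $3\eps$ of $(Y,0)$.

Thus $(Y,0)$, and with it its whole orbit, lies in the closure of the orbit
of $(X,0)$. The same holds with $X$ and $Y$ interchanged. We can therefore
alternate between the two orbits in Lemma~\ref{lemdiag}, and $J(X)=J(Y)$.
This completes the proof of Theorem~\ref{thmauto}.

\section{Estimation of the Tree Law for Ergodic Processes}

Call a permutation $\psi$ of the words of length $N$ over an alphabet
triangular if, for every $t$, the first $t$ letters of $\psi(v)$ depend only
on the first $t$ letters of $v$, and conversely. Two probability vectors on
$B^N$ have the same unlabelled tree if and only if a triangular permutation
of $B^N$ carries one to the other. (Extend an isomorphism of the trees level
by level, matching the vertices of weight zero arbitrarily.)

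Define the distance between the trees of $p$ and $q$ to be
$\inf_\psi\|\psi p-q\|_1$, with $\psi$ ranging over the triangular
permutations for the ambient countable alphabet. Let $d_N$ be the
corresponding Wasserstein distance between distributions of trees of depth
$N$. Tree laws are compared by the metric $\sum_N2^{-N}d_N$.

\begin{theorem}\label{thmtree}
The tree law is a causal invariant. There is an estimator based on $X_1^n$
which converges almost surely to $\Lambda(X)$ for every $X\in\cE$.
\end{theorem}

For a stationary law $\sigma$ and $k\le\infty$, let $\Lambda_N^k(\sigma)$ be
the distribution of the tree of the conditional law of $X_1^N$ given
$X_{-k+1}^0$. Let $\hat\mu_n$ be the stationary law obtained by repeating
$X_1^n$ periodically, and put $k_n=\lfloor\sqrt{\log n}\rfloor$. Our estimate
of $\Lambda_N(X)$ is $\Lambda_N^{k_n}(\hat\mu_n)$. Its consistency comes from
the familiar lower bound on empirical entropies (cf.\ \cite{OW90,Sh}).

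\pfof{Theorem~\ref{thmtree}}
If $Y$ is a causal recoding of $X$, then the two pasts determine each other.
Given the past, $X_1^t$ and $Y_1^t$ determine each other for every $t$. This
is an isomorphism of the prediction trees, so $\Lambda(X)=\Lambda(Y)$.

Let $X$ have law $\mu$, entropy $h$ and an alphabet of size $a$. Fix $N$ and
write $H_k(\sigma)=H_\sigma(X_1^N|X_{-k+1}^0)$, so that $H_\infty(\mu)=Nh$.
For $k\le k'\le\infty$, the difference $H_k-H_{k'}$ is the mean relative
entropy between the two conditional laws. By Pinsker's inequality,
\begin{equation}\label{pinsker}
d_N\bigl(\Lambda_N^k(\sigma),\Lambda_N^{k'}(\sigma)\bigr)
\le\sqrt{2(H_k(\sigma)-H_{k'}(\sigma))}.
\end{equation}

We claim that $\liminf_nH_{k_n}(\hat\mu_n)\ge Nh$ almost surely. Put
$j=k_n+N$, and let $\hat H$ be the conditional entropy, under $\hat\mu_n$, of
one letter given the preceding $j$. By the chain rule
$H_{k_n}(\hat\mu_n)\ge N\hat H$. There are at most
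$a^j(n+1)^{a^{j+1}}=e^{o(n)}$ possibilities for the first $j$ letters of the
sample together with the $(j+1)$-block distribution of $\hat\mu_n$. Fix these
data. The Markov chain of order $j$ which they define gives probability at
least $e^{-n\hat H}$ to every sample compatible with them, so there are at
most $e^{n\hat H}$ such samples. Hence at most $e^{n(h-\eps)+o(n)}$ words of
length $n$ have $\hat H\le h-\eps$. Almost surely
$\mu(X_1^n)\le e^{-n(h-\eps/2)}$ for large $n$, and the Borel--Cantelli
lemma proves the claim.

For fixed $k$, the ergodic theorem gives
$\Lambda_N^k(\hat\mu_n)\to\Lambda_N^k(\mu)$ and
$H_k(\hat\mu_n)\to H_k(\mu)$. Applying (\ref{pinsker}) to $\hat\mu_n$ and to
$\mu$ we get, almost surely,
$$
\limsup_{n\to\infty}d_N\bigl(\Lambda_N^{k_n}(\hat\mu_n),\Lambda_N(\mu)\bigr)
\le2\sqrt{2(H_k(\mu)-Nh)}.
$$
The right hand side tends to zero as $k\to\infty$. This completes the proof
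of Theorem~\ref{thmtree}.

\section{Observable Causal Invariants for Ergodic Processes}

We now show that nothing else can be estimated.

\begin{theorem}\label{thmcausal}
Every observable causal invariant on $\cE$ is a function of the tree law.
Consequently, two processes are separated by some observable causal
invariant if and only if their tree laws differ.
\end{theorem}

From now on $B=A\times\{0,1,2\}$. The second coordinate of a letter is its
flag. Letters with flag $0$ are called plain and are identified with the
letters of $A$. The other letters are called marked.

\begin{lemma}\label{lemcausal}
Let $X\in\cE(A)$ and $\rho\in\cE(B)$ have the same tree law. Then every
neighborhood of $\rho$ in $\cM(B)$ contains a causal recoding of $X$.
\end{lemma}
\pf The construction involves integers $D\ge0$ and $G\ge1$ and a stopping
rule, which will be needed in \S 6. For the present lemma $D=0$ and $G=1$
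would do.

Fix $k$ and $0<\eps<1$. Let $N_0\ge(k+D+G)/\eps$ and $N=N_0+D$. Let $\tau$ be
a stopping rule on $B^N$ with values in $[N_0,N]$; that is, whether
$\tau(y)=t$ depends only on $y_1^t$. We call $y_1^{\tau(y)}$ the
\emph{passage} of $y$. A passage is \emph{good} if its first $N_0$ letters
form a $(k,\eps)$-typical word for $\rho$. Take $N_0$ so large that under
$\rho$ the passage is good with probability greater than $1-\eps^2$.

\smallskip\noindent
{\it Matching the trees.} Let ${\cal Q}$ be the closed support of the
distribution of the random vector $\Pi_N(\rho)$. Call $q\in{\cal Q}$
admissible if under $q$ the passage is good with probability at least
$1-\eps$. The admissible vectors form a closed set. By Markov's inequality
$\Pi_N(\rho)$ is admissible with probability greater than $1-\eps$.

Since $\Lambda_N(X)=\Lambda_N(\rho)$, with probability greater than $1-\eps$
there is a triangular permutation $\psi$ of $B^N$ for which $\psi\Pi_N(X)$ is
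admissible. Let $\Psi$ be the first such $\psi$ in a fixed ordering, and put
$\Psi=*$ if there is none. Then $\Psi$ is a measurable function of
$X_{-\infty}^0$ with finitely many values. Choose $L$ and a function $\Psi'$
of $X_{-L+1}^0$ such that
\begin{equation}\label{psi}
P(\Psi'\ne\Psi)<\eps/N.
\end{equation}

\smallskip\noindent
{\it The code.} Let $M>(2N+2G+L+1)/\eps$ and take $F$ from
Lemma~\ref{lemmarker}. For $t\in F$ the interval $[t+1,t+M]$ is called an
\emph{epoch}. The \emph{default} letter at time $n$ is $(X_n,1)$. Outside
the epochs $Y_n$ is the default letter.

An epoch opens with the $N+1$ letters $(X_n,2)$, followed by $L+G$ default
letters. Then the following step is repeated until the epoch is filled. Let
$n$ be the last time already filled. If $\Psi'(X_{n-L+1}^n)=\psi\ne*$ and at
least $N+G$ places remain in the epoch, write the passage of
$\psi(X_{n+1}^{n+N})$ and then $G$ default letters. Otherwise write one
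default letter.

Since $\psi$ is triangular and $\tau$ is a stopping rule, $Y_n$ is a function
of a bounded number of letters of $X$ ending at time $n$.

\smallskip\noindent
{\it Decoding.} A passage has length at most $N$ and has a letter with flag
$1$ on each side. Every epoch ends with such a letter. Hence $N+1$
consecutive flags $2$ occur exactly at the openings of the epochs.

To find $X_n$, look for an opening in $Y_{n-M+1}^n$. If there is none, then
$n$ is not in a passage, and $X_n$ is the first coordinate of $Y_n$. If
there is one, follow the rule of the encoder from the start of that epoch.
At each step the preceding $L$ letters of $X$ lie in the epoch and have
already been recovered. So $\Psi'$ is known, and $\psi$ can be inverted one
letter at a time. Thus $Y$ is a causal recoding of $X$.

\smallskip\noindent
{\it The distribution of $Y$.} The times outside the epochs have density at
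most $\eps$. So do the times in the first $N+1+L+G$ or the last $N+G$ places
of an epoch. The steps at which $\Psi'=*$ have density at most $2\eps$.
Passages begin with density at most $1/N_0$. Therefore their letters beyond
the first $N_0$, together with the $G$ default letters after them, have
density at most $\eps$. It follows that the first $N_0$ letters of the
passages cover all but $5\eps$ of the time.

Whether a passage begins at time $n+1$ is determined by $X_{-\infty}^n$. If
it does, and $\Psi'=\Psi$ at time $n$, then $\psi(X_{n+1}^{n+N})$ has an
admissible conditional law. By (\ref{psi}), passages that are not good begin
with density at most $2\eps/N_0$. So typical words of length $N_0$ cover all
but $7\eps$ of the time, and the $k$-block distributions of $Y$ and $\rho$
differ by $O(\eps)$. This proves Lemma~\ref{lemcausal}.

\pfof{Theorem~\ref{thmcausal}}
Let $\mu,\nu\in\cE(A)$ have the same tree law, and let $J$ be an observable
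causal invariant. Give $\cE(B)$ a compatible complete metric, and put
$\rho_1=\mu$. Lemma~\ref{lemcausal} allows us to choose $\rho_{i+1}$
arbitrarily close to $\rho_i$, as a causal recoding of $\nu$ for odd $i$ and
of $\mu$ for even $i$. The lemma applies at every step, because all the
$\rho_i$ have the same tree law. Lemma~\ref{lemdiag} gives $J(\mu)=J(\nu)$.
The second assertion now follows from Theorem~\ref{thmtree}. This completes
the proof of Theorem~\ref{thmcausal}.

\section{Limitations for Finitarily Markovian Processes}

In this section the estimator has to converge only for finitarily Markovian
processes.

\begin{theorem}\label{thmfm}
Let $J$ be observable on $\cF$, and let $X,Y\in\cF$.

{\rm (a)} If $J$ is a causal invariant and $\Lambda(X)=\Lambda(Y)$, then
$J(X)=J(Y)$.

{\rm (b)} If $J$ is an invariant and $h(X)=h(Y)$, then $J(X)=J(Y)$, provided
that each of the two processes has finite expected memory length, or a
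regeneration word, or zero entropy.
\end{theorem}

\begin{corollary}\label{corfm}
Within $\cF$ one cannot test whether the memory length is bounded, or
whether it has finite mean. Nor can one estimate the R\'enyi entropy rate
$\limsup_n-\frac1n\log\sum_{|v|=n}P(X_1^n=v)^2$.
\end{corollary}

Indeed, a causal recoding with window $r$ changes $K$ by at most $2r$. So the
first two properties are causal invariants, and (a) applies to the second
pair in Example~\ref{ex}. Under a recoding, the partitions into $n$-blocks
have a common refinement that splits each atom of either into a bounded
number of pieces. So the R\'enyi rate is an invariant, and (b) applies to the
first pair in Example~\ref{ex}. Thus the memory length can be estimated at
almost every past \cite{MW07}, but whether it is integrable cannot be learned.

For the proof we have to keep all the processes in the diagonal argument,
and also their limit, inside $\cF$. The first lemma deals with the
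individual processes.

\begin{lemma}\label{lemfm}
Let $X\in\cF$. For every $N$, almost every past has a finite suffix $u$ such
that $\Pi_N(X)$ is almost surely constant on the pasts ending with $u$.
Every recoding of $X$ belongs to $\cF$.
\end{lemma}
\pf For almost every past $x$, and every word $v$ of length less than $N$
with positive conditional probability, the past $xv$ has finite memory
length. There are finitely many such $v$. Let $u$ be a suffix of $x$ longer
than all these memory lengths. By induction on the length of $v$, almost
every past ending with $u$ gives the same conditional probabilities as $x$ to
all words of length at most $N$.

Let $Y$ be a recoding with window $r$. Then $Y_{-\infty}^0$ and the pair
$(X_{-\infty}^{-r},Y_{-2r+1}^0)$ determine each other. Also $Y_{-2r+1}^1$ is
a function of $X_{-3r+1}^{r+1}$. By the first part, its conditional law given
$X_{-\infty}^{-r}$ is almost surely fixed by a finite suffix of
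$X_{-\infty}^{-r}$. A finite suffix of $Y_{-\infty}^0$ determines both that
suffix and $Y_{-2r+1}^0$, and is therefore a memory word. This proves
Lemma~\ref{lemfm}.

\bigskip
To deal with the limit we protect more and more memory words from all later
changes. The next definition also provides places at which a copy of a
process may be interrupted without harming the protected words.

\begin{definition}
A guard for $\rho\in\cE(B)$ is a triple $(W,R,D)$, consisting of a finite
set of words and two nonnegative integers, such that

{\rm (G1)} every $w\in W$ begins with a plain letter and does not end with
$R$ marked letters;

{\rm (G2)} every $w\in W$ is a memory word of $\rho$ or has probability zero;

{\rm (G3)} every word of length $D$ with positive probability contains $R$
consecutive marked letters.
\end{definition}

The triple $(\emptyset,0,0)$ is a guard for every process. Condition (G2)
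says that $\rho(zwb)\rho(w)=\rho(zw)\rho(wb)$ for all words $z$ and letters
$b$, so it is a closed condition on $\rho$.

Fix a guard $(W,R,D)$ for $\rho$, and an integer $G\ge\max(R,1)$ which is at
least the length of every word in $W$. For $N_0\ge R$ and $N=N_0+D$ we use
the following stopping rule: $\tau(y)$ is the first $t\ge N_0$ such that
$y_1^t$ ends with $R$ marked letters, and $\tau(y)=N$ if there is no such $t$.

Given probability vectors $(p_w)_{w\in W}$, we say that a law on passages
\emph{respects} them if two conditions hold almost surely. The passage ends
with $R$ marked letters; and whenever an unfinished initial part of the
passage ends with $w\in W$, the next letter has conditional law $p_w$. These
are linear equations on the law. By (G2) and (G3), they are satisfied by the
law of the passage under $\rho$, and almost surely by its law under
$\Pi_N(\rho)$, if the $p_w$ are the transition laws of $\rho$. (For $w$ of
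probability zero $p_w$ is arbitrary.)

\begin{lemma}\label{lemguard}
Suppose that $Y\in\cE(B)$ is divided, in a stationary way, into passages and
gaps, and that every gap consists of at least $G$ marked letters. Suppose
that there are vectors $(p_w)_{w\in W}$ with the following property: given
that a passage begins at time $s$, and given $Y_{-\infty}^{s-1}$, the law of
that passage respects $(p_w)$. Then $(W,G,N+2G)$ is a guard for $Y$.
\end{lemma}
\pf Condition (G1) holds because $G\ge R$. Condition (G3) holds because
passages have length at most $N$.

Suppose that $w\in W$ occurs in $Y$ and ends at time $n$. Its first letter is
plain, so it begins inside a passage. Let $e$ be the last time of that
passage. If $n\ge e$, then $n-e<|w|\le G$, and all the letters at times
$e-R+1,\dots,n$ are marked. Then $w$ ends with $R$ marked letters, contrary
to (G1).

So $w$ lies in an unfinished initial part of a passage. Conditionally on
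$Y_{-\infty}^n$ and on the starting time of that passage, $Y_{n+1}$ has law
$p_w$. Averaging over the starting time gives (G2). This proves
Lemma~\ref{lemguard}.

\bigskip
For part (b) we must produce exact transition probabilities from a source
whose own transition probabilities are unrelated to them. Call two words
$v,v'\in A^M$ \emph{exchangeable} if
$$
P(X_1^M=v|X_{-\infty}^0)=P(X_1^M=v'|X_{-\infty}^0)\quad\mbox{almost surely.}
$$
Given the past and the exchangeability class of $X_1^M$, this block is
exactly uniform on its class.

\begin{lemma}\label{lemexch}
Let $X\in\cF$ have entropy $h$. Suppose that it has finite expected memory
length, or a regeneration word, or zero entropy. Then for every $\eta>0$ the
probability that the class of $X_1^M$ has at least $e^{M(h-\eta)}$ elements
tends to one as $M\to\infty$.
\end{lemma}
\pf For $h=0$ there is nothing to prove. Let $a=|A|$ and $\gamma>0$. On a set
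of words whose probability tends to one we shall define a record, such that
words with the same record are exchangeable. The record will take at most
$e^{C\gamma M}$ values for large $M$, where $C$ depends only on $a$. This
suffices. Indeed, by the Shannon--McMillan--Breiman theorem we may restrict
attention to words of probability at most $e^{-M(h-\gamma)}$. Those among
them whose record is shared by fewer than $e^{M(h-(C+2)\gamma)}$ words have
total probability at most $e^{-\gamma M}$.

Suppose that $EK<\infty$. Let $K_t$ be the memory length at time $t$, and let
$c_t=X_{t-K_t+1}^t$. Choose $\ell$ with $E[(K+1)1_{\{K>\ell\}}]<\gamma$, and
put $m=\lceil\gamma M\rceil$. By the Borel--Cantelli lemma and the ergodic
theorem, with probability tending to one,
$$
K_t\le t\ \mbox{ for } m\le t<M,\qquad\mbox{and}\qquad
\sum_{m\le t<M}(K_t+1)1_{\{K_t>\ell\}}\le\gamma M .
$$
These are properties of the word $X_1^M$. For such a word record $X_1^m$,
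the multiplicities of the words $c_tX_{t+1}$ with $K_t\le\ell$, and the list
of the words $c_tX_{t+1}$ with $K_t>\ell$, where $m\le t<M$. The number of
records is at most $a^m(2a)^{\gamma M}$ times a polynomial in $M$. Given any
past, the conditional probability of the word is that of its first $m$
letters multiplied by $\prod_t p(X_{t+1}|c_t)$, where $p(\cdot|c)$ is the
transition law of the memory word $c$. This product is determined by the
record.

Suppose instead that there is a regeneration word. Cut $X_1^M$ after each
occurrence of it. If $\ell$ is large, then with probability tending to one
the first piece, the last piece and the pieces longer than $\ell$ have total
length at most $\gamma M$. Record these pieces, and the multiplicities of the
others. The number of records obeys a bound of the same form. The conditional
probability of the word is that of its first piece multiplied by one factor
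for each later piece, and this factor depends only on the piece. This proves
Lemma~\ref{lemexch}.

\begin{lemma}\label{lemcopy}
Let $\rho$, $(W,R,D)$ and $G$ be as above, let $U$ be a neighborhood of
$\rho$, and let $X\in\cF$ have alphabet $A$.

{\rm (a)} If $\Lambda(X)=\Lambda(\rho)$, then $U$ contains a causal recoding
of $X$ which has a guard of the form $(W,G,D')$.

{\rm (b)} If $h(X)=h(\rho)<\log|A|$ and $X$ is as in Lemma~\ref{lemexch},
then $U$ contains a recoding of $X$ which has a guard of the form $(W,G,D')$.
\end{lemma}
\pf (a) Use the construction of Lemma~\ref{lemcausal} with the present $D$,
$G$ and $\tau$. By Lemma~\ref{lemfm}, for large $L$ the words of length $L$
on which $\Pi_N(X)$ is almost surely constant have total probability greater
than $1-\eps/N$. Put $\Psi'=\Psi$ on these words and $\Psi'=*$ on the others.
Then (\ref{psi}) holds, and now \emph{every} passage, given the past at its
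beginning, is generated by a vector in ${\cal Q}$. Since respecting the
transition laws of $\rho$ is a closed condition, all vectors in ${\cal Q}$
respect them. Lemma~\ref{lemguard} applies.

\smallskip
(b) We extract exact randomness from equiprobable words, an idea of von
Neumann and Elias \cite{El} which also underlies the finitary codes of Keane
and Smorodinsky \cite{KS}. Write $h=h(X)$ and $a=|A|$, and fix $k$ and a small
$\eps>0$. Choose $\eta>0$ with $4\eta<\eps(\log a-h)$, and also with
$4\eta<\eps h$ if $h>0$. Put $S=N+G+1$. Good passages are defined as in
Lemma~\ref{lemcausal}.

\smallskip\noindent
{\it The law of the passages.} For large $N_0\ge(k+D+G+1)/\eps$ there is a
law $Q$ on passages, with rational probabilities, which respects some
vectors $(p'_w)$ and satisfies
$$
|H(Q)-hS|<\eta S,\qquad Q(\mbox{good})>1-\eps .
$$
If $h>0$, start from the law of the passage under $\rho$. Its entropy lies
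between the entropies of $N_0$ letters and of $N$ letters, so it satisfies
both inequalities for large $N_0$. Replace each of its one-step transition
vectors by a nearby rational vector with the same support, treating equal
vectors in the same way. If $h=0$, the transition law of each memory word is
a point mass, and we let $Q$ be the point mass at one good passage of
positive probability. Let $q$ be the least common denominator of the
probabilities in $Q$.

\smallskip\noindent
{\it The epochs.} Let $M$ be large. Let $\cV\subset A^M$ be the union of the
exchangeability classes which have at least $e^{M(h-\eta)}$ elements and
whose words have probability at least $e^{-M(h+\eta)}$. Then
$|\cV|\le e^{M(h+\eta)}\le a^{M-2S}$. By Lemma~\ref{lemexch} and the
Shannon--McMillan--Breiman theorem, $P(X_1^M\notin\cV)<\eps$.

Take $F$ from Lemma~\ref{lemmarker}. The sets $F+j$ with $0\le j<M$ are
disjoint, so for one of them $P(0\in F+j,\ X_1^M\notin\cV)<\eps/M$. Use this
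translate, which still depends only on the past, to define the epochs. Then
all but $2\eps$ of the time lies in epochs in which the block $v$ read by $X$
belongs to $\cV$. At all other times put $Y_n=(X_n,1)$.

\smallskip\noindent
{\it Extracting passages from $v\in\cV$.} Let $C_0$ be the class of $v$.
Suppose that passages $y^1,\dots,y^j$ and a set $C_j\ni v$ have been
produced, and put $P_j=Q(y^1)\cdots Q(y^j)$. If
\begin{equation}\label{room}
|\cV|P_j>a^{M-(j+3)S},
\end{equation}
stop. Otherwise, by a fixed rule, set aside fewer than $q$ elements of $C_j$
so that the number of those remaining is divisible by $q$. Divide the
remaining ones into parts labelled by the passages $y$, in the exact
proportions $Q(y)$. If $v$ has been set aside, stop. If not, let $C_{j+1}$ be
the part containing $v$, and let $y^{j+1}$ be its label.

Since $1\le|C_j|\le|C_0|P_j$, the procedure terminates. Summing over the
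classes, at most $|\cV|P_j$ words of $\cV$ produce given passages
$y^1,\dots,y^j$. If the procedure stops after $j\ge1$ passages, then
(\ref{room}) failed at the preceding step, and so
$$
1\le|\cV|P_j\le|\cV|P_{j-1}\le a^{M-(j+2)S}.
$$
The resulting bound also holds for $j=0$. Hence $v$ is determined by its
passages together with an index, which can be written with $M-(j+2)S$ letters
of $A$.

\smallskip\noindent
{\it The code.} Fix $b\in A$, and fill the epoch as follows.
\begin{enumerate}
\item Write $N+1$ letters $(b,2)$ and then $G$ letters $(b,1)$.
\item For each passage write a slot of length $S$, consisting of $(b,1)$, the
passage, and a padding of letters $(b,1)$.
\item Write a closing slot, consisting of $(b,2)$ and $S-1$ letters $(b,1)$.
\item Write the index, with all flags equal to $1$.
\end{enumerate}
As before, $N+1$ consecutive flags $2$ occur only at the openings of these
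epochs. From an opening one reads off the slots, the passages (using $\tau$)
and the index, and so recovers $v$. Thus $Y$ is a recoding of $X$. Its gaps
consist of at least $G$ marked letters.

Let $t+1$ be the first time of an epoch. The event that an epoch begins
there, and $Y_{-\infty}^t$, are determined by $X_{-\infty}^t$. Condition on
$X_{-\infty}^t$ and on $C_0,\dots,C_j$. By exchangeability $v$ is uniform on
$C_j$. If we condition also on the procedure continuing, then $y^{j+1}$ has
exactly the law $Q$. These data determine all the letters of $Y$ before that
passage. So Lemma~\ref{lemguard} applies.

\smallskip\noindent
{\it The distribution of $Y$.} Condition on $X_{-\infty}^t$ and $C_0$, and
continue the sequence of passages by independent samples from $Q$ after the
procedure stops. We get an independent sequence with law $Q$. Put
$m=\lfloor(1-\eps)M/S\rfloor$. By the law of large numbers, with probability
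tending to one as $M\to\infty$, at least $(1-2\eps)m$ of its first $m$ terms
are good, and
$$
|\log P_j+jhS|\le2\eta M\qquad\mbox{for all } j\le m .
$$
Suppose that this happens, and let $j\le m$, so that $M-jS\ge\eps M$. For
large $M$,
$$
\log(|\cV|P_j)\le h(M-jS)+3\eta M\le(M-(j+3)S)\log a ,
$$
so (\ref{room}) does not stop the procedure.

If $h=0$, then $q=1$ and nothing is ever set aside. If $h>0$, we use
$|C_{j+1}|\ge Q(y^{j+1})(|C_j|-q)$. By induction, as long as the procedure
runs and $j\le m$,
$$
|C_j|\ge(1-M^{-2})^j|C_0|P_j\ge\tfrac12e^{h(M-jS)-3\eta M}
\ge\tfrac12e^{\eta M}\ge qM^2 .
$$
At a step with $|C_j|\ge qM^2$, the conditional probability that $v$ is set
aside is at most $M^{-2}$. So the probability that this occurs at one of the
first $m$ steps is at most $1/M$.

We conclude that, with probability tending to one uniformly in $C_0$, the
epoch contains at least $(1-2\eps)m$ good passages. Since $N_0/S\ge1-\eps$,
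typical words of length $N_0$ cover all but $O(\eps)$ of the time. Hence
$Y\in U$ if $k$ is large and $\eps$ is small. This proves
Lemma~\ref{lemcopy}.

\pfof{Theorem~\ref{thmfm}}
The two parts are proved together. Choose $A$ containing the alphabets of
$X$ and $Y$ and one more letter, so that both entropies are less than
$\log|A|$. We construct $\rho_i\in\cF\cap\cE(B)$ with guards
$(W_i,R_i,D_i)$, such that plain letters have positive probability under
each $\rho_i$. Begin with the law of $X$ and the guard $(\emptyset,0,0)$.

Given $\rho_i$ and its guard, choose $G\ge\max(R_i,1)$, at least the length
of every word in $W_i$, and so large that
\begin{equation}\label{rare}
\rho_i(\mbox{the past ends with $G$ marked letters})<2^{-i}.
\end{equation}
This is possible by ergodicity. Apply Lemma~\ref{lemcopy} to $Y$ if $i$ is
odd and to $X$ if $i$ is even. It applies because $\rho_i$ has the common
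tree law in case (a), and the common entropy in case (b). We get a recoding
$\rho_{i+1}$, causal in case (a), which is as close to $\rho_i$ as we please
and has a guard $(W_i,G,D_{i+1})$. In particular we can keep (\ref{rare})
true for $\rho_{i+1}$. By Lemma~\ref{lemfm}, $\rho_{i+1}\in\cF$.

Under $\rho_{i+1}$ almost every past ends with a memory word. We may extend
that word to the left until it is longer than $G$ and begins with a plain
letter, and it remains a memory word. If the past does not end with $G$
marked letters, the extended word satisfies (G1) with $R=G$. So we can add
finitely many such words to $W_i$ and obtain a guard $(W_{i+1},G,D_{i+1})$
for which
\begin{equation}\label{cover}
\rho(\mbox{the past ends with a word of } W_{i+1})>1-2^{-i}
\end{equation}
holds for $\rho=\rho_{i+1}$. Put $R_{i+1}=G$.

Now use Lemma~\ref{lemdiag}, with ${\cal K}=\cE(B)$ and with the open sets
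defined by (\ref{cover}). The limit $\rho$ satisfies (\ref{cover}) for every
$i$. The sets $W_i$ increase and (G2) is a closed condition, so each word of
$\bigcup_iW_i$ is a memory word of $\rho$ or has probability zero. Therefore
$\rho\in\cF$, and $J(X)=J(Y)$. This completes the proof of
Theorem~\ref{thmfm}.

\begin{remark}
{\rm In Theorem~\ref{thmfm} it is not enough for $J$ to be observable on the
Markov chains of finite order. For these one can estimate the order
\cite{MWo}, then the transition probabilities, and from them the R\'enyi
entropy rates.

The additional hypothesis in part (b) was used only through the conclusion
of Lemma~\ref{lemexch}. We have not been able to remove it. Whether entropy
is the only observable invariant on all of $\cF$ remains open.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} D. H. Bailey, {\it Sequential Schemes for Classifying and
Predicting Ergodic Processes}, Ph.D. thesis, Stanford University, 1976.

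\bibitem{Be} C. H. Bennett, Logical reversibility of computation, {\it IBM J.
Res. Develop.} 17 (1973), 525--532.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, The automorphism group of a
shift of finite type, {\it Trans. Amer. Math. Soc.} 306 (1988), 71--114.

\bibitem{DP} A. Dembo and Y. Peres, A topological criterion for hypothesis
testing, {\it Ann. Statist.} 22 (1994), 106--117.

\bibitem{El} P. Elias, The efficient construction of an unbiased random
sequence, {\it Ann. Math. Statist.} 43 (1972), 865--870.

\bibitem{GH} Y. Gutman and M. Hochman, On processes which cannot be
distinguished by finite observation, {\it Israel J. Math.} 164 (2008),
265--284.

\bibitem{He} G. A. Hedlund, Endomorphisms and automorphisms of the shift
dynamical system, {\it Math. Systems Theory} 3 (1969), 320--375.

\bibitem{HR} C. Hoffman and D. Rudolph, Uniform endomorphisms which are
isomorphic to a Bernoulli shift, {\it Ann. of Math.} 156 (2002), 79--101.

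\bibitem{KS} M. Keane and M. Smorodinsky, A class of finitary codes,
{\it Israel J. Math.} 26 (1977), 352--371.

\bibitem{MWc} G. Morvai and B. Weiss, On classifying processes,
{\it Bernoulli} 11 (2005), 523--532.

\bibitem{MWo} G. Morvai and B. Weiss, Order estimation of Markov chains,
{\it IEEE Trans. Inform. Theory} 51 (2005), 1496--1497.

\bibitem{MW07} G. Morvai and B. Weiss, On estimating the memory for
finitarily Markovian processes, {\it Ann. Inst. H. Poincar\'e Probab.
Statist.} 43 (2007), 15--30.

\bibitem{No} A. B. Nobel, Hypothesis testing for families of ergodic
processes, {\it Bernoulli} 12 (2006), 251--269.

\bibitem{Or70} D. Ornstein, Bernoulli shifts with the same entropy are
isomorphic, {\it Adv. Math.} 4 (1970), 337--352.

\bibitem{Or78} D. Ornstein, Guessing the next output of a stationary process,
{\it Israel J. Math.} 30 (1978), 292--296.

\bibitem{OW90} D. Ornstein and B. Weiss, How sampling reveals a process,
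{\it Ann. Probab.} 18 (1990), 905--930.

\bibitem{OW07} D. Ornstein and B. Weiss, Entropy is the only finitely
observable invariant, {\it J. Mod. Dyn.} 1 (2007), 93--105.

\bibitem{Ry} D. Ryabko, {\it Asymptotic Nonparametric Statistical Analysis of
Stationary Time Series}, Springer, 2019; arXiv:1904.00173.

\bibitem{Sh} P. C. Shields, {\it The Ergodic Theory of Discrete Sample
Paths}, American Mathematical Society, 1996.

\bibitem{Ve} A. M. Vershik, The theory of filtrations of subalgebras,
standardness, and independence, {\it Russian Math. Surveys} 72 (2017),
257--333; arXiv:1705.06619.

\end{thebibliography}

\end{document}
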